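\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cond}{Condition}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hML}{\widehat\theta_{\mathrm{ML}}}
\newcommand{\htML}{\widehat\theta_{t\mathrm{ML}}}
\newcommand{\nt}[1]{\|#1\|_\tau}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}

\title{\bf Optimal conditions and rates for\\ multivariate tapering in likelihood estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Tapering makes the covariance matrix of a large spatial dataset sparse, at the price of a biased likelihood. Furrer, Bachoc and Du showed that the one-taper likelihood is uniformly close to the exact one when the locations in $\IR^d$ are separated, the taper range $\gamma$ diverges and the covariances decay like $|x|^{-\beta}$ with $\beta>d$. We prove that this holds for every $\beta>d/2$ and can fail at $\beta=d/2$. For a positive definite taper that behaves like $1-|x|^\kappa$ at the origin, the worst-case bias of the likelihood is of order $\gamma^{-\min(\kappa,\mu)}$, up to logarithms in boundary cases, where $\mu=(2\beta-d)\min(1,\beta/d)$. For models with spectral densities we obtain convergence with no decay assumption and for arbitrary locations. Finally, under standard regularity conditions, with a free variance parameter and $\kappa<\mu$, the tapered estimator based on $n$ locations is asymptotically efficient if and only if $\gamma/n^{1/(2\kappa)}\to\infty$. For Wendland tapers the threshold is $n^{1/4}$ in every dimension.

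\section{Introduction}

One evaluation of a Gaussian likelihood at $n$ locations takes of order $n^3$ operations. Tapering lowers this cost by multiplying the covariance function with a compactly supported function of range $\gamma$, so that sparse factorizations apply. \citet{KSN} distinguished a one-taper and a two-taper likelihood. The first is much cheaper, but its score is biased. It is therefore important to know when this bias vanishes, and how fast.

Under infill asymptotics, tapering of Mat\'ern covariances was studied by \citet{FGN}, \citet{KSN}, \citet{DZM} and \citet{WL}. Under increasing-domain asymptotics, \citet{SR} treated the two-taper estimator, and \citet{Bev} studied tapering for multivariate fields. For the one-taper likelihood, Theorem~1 of \citet{FBD} states that the normalized tapered and untapered log-likelihoods differ by $o_p(1)$, uniformly in the parameter, whenever $\gamma\to\infty$. It assumes that the covariances and their parameter derivatives are $O(|x|^{-d-\alpha})$ for some $\alpha>0$, that the locations are separated, and that the eigenvalues of the covariance matrices stay away from zero. It gives no rate.

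\citet{BF} later derived the eigenvalue bound from the positivity of the spectral density. \citet{FH} analyzed approximate tapered likelihoods with a fixed range, and \citet{KSS} obtained posterior contraction rates for truncated kernels in nonparametric regression. The closest distributional result that we know for a growing range is Proposition~4.1 of \citet{CZW}. It concerns $d=2$, one particular taper, and a range of order $n^{1/2}$, which on a grid is the size of the whole domain. For the untapered estimator at irregular locations, the standard theory also relies on a bounded largest eigenvalue \citep{MM,B14,B20}. Long memory is classical for equispaced time series \citep{Dahl}, and \citet{B18} treats random locations that are not separated.

This paper makes four contributions. (i) We extend the theorem of \citet{FBD} to all decay exponents $\beta>d/2$, without differentiability in the parameter, and we show that $d/2$ is the exact threshold. (ii) We find the optimal exponent of convergence over this whole range. (iii) For models with spectral densities we remove the decay and separation assumptions and, for Mat\'ern-type tails, also the eigenvalue assumption. (iv) We prove asymptotic normality of the tapered and untapered estimators for all $\beta>d/2$, and give a condition on $\gamma$ that is necessary and sufficient for efficiency.

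Section~\ref{sec:not} fixes the notation and Section~\ref{sec:res} states the results. Section~\ref{sec:ill} applies them to common models, and Section~\ref{sec:out} lists what remains open. The appendix contains the proofs, followed by the technical lemmas.

The main difficulty for $\beta\le d$ is that the largest eigenvalue is unbounded, so that the usual results on the off-diagonal decay of inverses \citep{Jaf} do not apply. We replace them by a matrix analogue of an integration by parts inequality for positive functions due to Maz'ya \citep[see][]{Maz}. Measuring off-diagonal decay by commutators and banded approximation is standard \citep{GK}. The lower bounds use the Rudin--Shapiro polynomials \citep{Rud}.

\section{Notation and setting}\label{sec:not}

For vectors, $|x|$ is the maximum norm and $\|x\|$ the Euclidean norm. For an $N\times N$ matrix $M$, we write $\|M\|$ for the spectral norm and set
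\[
\tau(M)=N^{-1}\operatorname{tr}M,\qquad \nt{M}=\tau(M^*M)^{1/2}.
\]
We use freely that $|\tau(MM')|\le\nt M\nt{M'}$ and $\nt{MM'M''}\le\|M\|\,\nt{M'}\,\|M''\|$. The order $\preceq$ is that of Hermitian matrices. The letters $C$, $c$ denote positive constants that do not depend on $n$, the parameter or the taper range.

The setting is that of \citet{FBD}. A centered stationary Gaussian field $(Z_1,\dots,Z_p)$ on $\IR^d$ is observed at distinct locations $x_1,\dots,x_n$, which may depend on $n\ge2$. The candidate matrix covariance functions are $\mathbf C(x;\theta)=(c_{kl}(x;\theta))$, where $\theta$ lies in a compact cube $\Theta\subset\IR^q$. The true parameter $\theta_0$ is an interior point. Let $N=np$. For $i=(k-1)n+a$ and $j=(l-1)n+b$, put
\[
z_i=Z_k(x_a),\quad h_{ij}=x_a-x_b,\quad (\Sigma_\theta)_{ij}=c_{kl}(h_{ij};\theta),\quad T_{ij}=t_{kl}(h_{ij}/\gamma),
\]
where $\gamma=\gamma_n\ge1$ is the taper range. The taper functions satisfy $t_{kl}(x)=t_{lk}(-x)$ and vanish for $\|x\|\ge1$. With $\circ$ the Schur product, let $K_\theta=\Sigma_\theta\circ T$ and $\Sigma_0=\Sigma_{\theta_0}$. The maximum likelihood (ML) estimator $\hML$ and the tapered estimator $\htML$ minimize, respectively,
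\[
L_\theta=\frac1N\log\det\Sigma_\theta+\frac1Nz\T\Sigma_\theta^{-1}z,\qquad
\bar L_\theta=\frac1N\log\det K_\theta+\frac1Nz\T K_\theta^{-1}z .
\]

The taper has \emph{order} $\kappa>0$ if $|1-t_{kl}(x)|\le C|x|^\kappa$ for all $k,l,x$. This is the analogue of the characteristic exponent of a lag window \citep{Par}. The taper is \emph{scalar} if all $t_{kl}$ equal one function $t$. A scalar taper of order $\kappa$ has \emph{exact order} $\kappa$ if also $1-t(x)\ge c|x|^\kappa$ near the origin. A positive definite taper with all $t_{kl}(0)=1$ is necessarily scalar, since the components of a field with this covariance coincide. Its order is at most $2$, since it is a nondegenerate characteristic function.

\section{Uniform approximation and efficient estimation}\label{sec:res}

We start with four conditions. The last three are those of \citet{FBD}. The first follows from their decay condition, with $\beta=d+\alpha$ and $\varrho=1$.

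\begin{cond}\label{c:dec}
There are $\beta>0$ and $\varrho\in(0,1]$ such that, for all $k,l,x,\theta,\theta'$,
\[
|c_{kl}(x;\theta)|\le C(1+|x|)^{-\beta},\qquad |c_{kl}(x;\theta)-c_{kl}(x;\theta')|\le C|\theta-\theta'|^\varrho .
\]
\end{cond}

\begin{cond}\label{c:tap}
Each $t_{kl}$ is continuous at $0$, with $t_{kl}(0)=1$ and $|t_{kl}|\le1$, and $\gamma_n\to\infty$.
\end{cond}

\begin{cond}\label{c:sep}
There is $\Delta>0$ with $|x_a-x_b|\ge\Delta$ for all $n$ and $a\ne b$.
\end{cond}

\begin{cond}\label{c:eig}
There is $\delta>0$ with $\Sigma_\theta\succeq\delta I$ and $K_\theta\succeq\delta I$ for all $\theta$ and all large $n$.
\end{cond}

For a positive definite taper, the bound on $K_\theta$ follows from the bound on $\Sigma_\theta$ by Schur's product theorem. For $\beta\ge d/2$ define
\[
s=\beta-\frac d2,\qquad \mu=(2\beta-d)\min\Big(1,\frac\beta d\Big),
\]
\[
w(\gamma)=\begin{cases}\gamma^{-\mu},&\beta\ne d,\\ \gamma^{-\mu}\log(2\gamma),&\beta=d,\end{cases}
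\qquad
r(\gamma)=\begin{cases}\gamma^{-\kappa},&\kappa<\mu,\\ w(\gamma)\log(2\gamma),&\kappa=\mu,\\ w(\gamma),&\kappa>\mu.\end{cases}
\]

\begin{thm}\label{t:main}
Assume Conditions~\ref{c:dec}--\ref{c:eig} with $\beta>d/2$.
\begin{itemize}
\item[(i)] As $n\to\infty$, $\ \E\sup_{\theta\in\Theta}|L_\theta-\bar L_\theta|\to0$.
\item[(ii)] Suppose that the taper has order $\kappa$, with $\kappa\le2$ if $\beta\le d$. Then, for large $n$,
\[
\sup_{\theta\in\Theta}|\E(L_\theta-\bar L_\theta)|\le Cr(\gamma_n),\qquad
\E\sup_{\theta\in\Theta}|L_\theta-\bar L_\theta|\le C\Big(r(\gamma_n)+\frac{\log^4n}{n}\Big).
\]
\end{itemize}
\end{thm}

The restriction on $\kappa$ excludes no positive definite taper. For $\beta>d$, the argument of \citet{FBD} bounds the bias by $N^{-1/2}$ times the Frobenius norm of $\Sigma_\theta-K_\theta$, which leads to the exponent $\min(\kappa,\beta-d/2)$. Part (ii) doubles the second entry. The next theorem shows that neither the range of $\beta$ nor the exponent can be improved.

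\begin{thm}\label{t:low}
For every $d$, $p$ and $\beta\ge d/2$ there is a model satisfying Condition~\ref{c:dec} with the following property. Let the locations be $\{1,\dots,m\}^d$, so that $n=m^d$, and let $\gamma_n\le m/16$. Let the taper be scalar and satisfy Condition~\ref{c:tap}, and let it be positive definite if $\beta\le d$. Then Conditions~\ref{c:sep} and~\ref{c:eig} hold, and:
\begin{itemize}
\item[(i)] If $\beta=d/2$, then $\sup_\theta|L_\theta-\bar L_\theta|\ge c$ with probability tending to one.
\item[(ii)] If $\beta>d/2$ and the taper has exact order $\kappa$, then $\sup_\theta|\E(L_\theta-\bar L_\theta)|\ge c\,r(\gamma_n)$ for large $n$. In the one case $\kappa=\mu$, $\beta\le d$, the lower bound is $c\,w(\gamma_n)$ instead.
\end{itemize}
\end{thm}

To go below $d/2$, one therefore needs information other than the size of the covariances. A spectral density is enough, and it makes the geometry of the locations irrelevant.

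\begin{cond}\label{c:spec}
We have $\mathbf C(x;\theta)=\Upsilon_\theta1_{\{x=0\}}+\int e^{\ii\omega\cdot x}F_\theta(\omega)\,d\omega$, where the nugget $\Upsilon_\theta\succeq0$ is continuous in $\theta$. For almost every $\omega$, the map $\theta\mapsto F_\theta(\omega)$ is continuous with positive definite values. The function $\bar f=\sup_\theta\|F_\theta\|$ is integrable.
\end{cond}

\begin{thm}\label{t:spec}
Assume Conditions~\ref{c:tap} and~\ref{c:spec}, and let the taper be positive definite, $t(x)=\int e^{\ii\omega\cdot x}\varphi(\omega)\,d\omega$. Assume one of the following, for some $\delta>0$.
\begin{itemize}
\item[(a)] $\Sigma_\theta\succeq\delta I$ for all $\theta$ and $n$. (It suffices that $\Upsilon_\theta\succeq\delta I$.)
\item[(b)] $\Upsilon_\theta=0$, and there are $m_1,\dots,m_p>d/2$ as follows. With $D(\omega)=\operatorname{diag}((1+\|\omega\|)^{m_k})$, the matrix $H_\theta=DF_\theta D$ satisfies $H_\theta\succeq\delta I$ and is bounded and uniformly continuous on $\Theta\times\{\|\omega\|\ge1\}$. Moreover $\varphi(\omega)\le C(1+\|\omega\|)^{-2\max m_k}$.
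\end{itemize}
Then $\E\sup_\theta|L_\theta-\bar L_\theta|\to0$, whatever the locations.
\end{thm}

Under (b), none of Conditions~\ref{c:dec}, \ref{c:sep} and~\ref{c:eig} is assumed. We now turn to the estimators. The next condition is the one under which \citet[Corollary~2]{FBD} deduce consistency.

\begin{cond}\label{c:id}
For each $\epsilon>0$ there is $c_\epsilon>0$ such that $\inf_{|\theta-\theta_0|\ge\epsilon}L_\theta-L_{\theta_0}\ge c_\epsilon$ with probability tending to one.
\end{cond}

\begin{cor}\label{cor}
In the setting of Theorem~\ref{t:main}(i) or of Theorem~\ref{t:spec}, Condition~\ref{c:id} implies that $\hML$ and $\htML$ converge to $\theta_0$ in probability.
\end{cor}

Indeed, $\inf_{|\theta-\theta_0|\ge\epsilon}\bar L_\theta-\bar L_{\theta_0}\ge c_\epsilon-2\sup_\theta|L_\theta-\bar L_\theta|>0$ with probability tending to one. For the limit law, let $J_n$ be the $q\times q$ matrix with entries $\tau(\Sigma_0^{-1}\,\partial_i\Sigma_{\theta_0}\,\Sigma_0^{-1}\,\partial_j\Sigma_{\theta_0})$, where $\partial_i=\partial/\partial\theta_i$. The Fisher information is $NJ_n/2$.

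\begin{cond}\label{c:sm}
The $c_{kl}$ are twice differentiable in $\theta$, and their first and second derivatives satisfy both bounds of Condition~\ref{c:dec}. Moreover $J_n\succeq cI$ for large $n$.
\end{cond}

\begin{thm}\label{t:clt}
In the setting of Theorem~\ref{t:main}(ii), assume Conditions~\ref{c:id} and~\ref{c:sm}.
\begin{itemize}
\item[(i)] We have $\htML-\theta_0=O_p(n^{-1/2}+r(\gamma_n))$. If $\sqrt n\,r(\gamma_n)\to0$, then $\htML-\hML=o_p(n^{-1/2})$ and
\begin{equation}\label{e:clt}
(NJ_n/2)^{1/2}(\htML-\theta_0)\to_d\mathcal N(0,I).
\end{equation}
The limit \eqref{e:clt} always holds for $\hML$.
\item[(ii)] Suppose further that the taper is positive definite of exact order $\kappa<\mu$. Suppose that the variance is free: for each $\theta$ near $\theta_0$ there is $v_\theta\in\IR^q$ with $v_\theta\T\nabla_\theta c_{kl}(\cdot;\theta)=c_{kl}(\cdot;\theta)$ for all $k,l$. Suppose also that the data are spatially correlated:
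\begin{equation}\label{e:corr}
\liminf_{n\to\infty}\frac1N\sum_{i,j:\,h_{ij}\ne0}(\Sigma_0)_{ij}^2>0 .
\end{equation}
Then $|\htML-\theta_0|\ge c\gamma_n^{-\kappa}-O_p(n^{-1/2})$ with probability tending to one, and \eqref{e:clt} holds if and only if $\gamma_n/n^{1/(2\kappa)}\to\infty$.
\end{itemize}
\end{thm}

Unlike Theorem~\ref{t:low}, part (ii) is not a worst-case statement. It applies to every model and design that satisfy its assumptions.

\section{Illustrations}\label{sec:ill}

\subsection{Mat\'ern covariances}

Mat\'ern models with fixed smoothness and compactly constrained positive ranges satisfy Condition~\ref{c:dec} for every $\beta$. The Wendland tapers used by \citet{FBD} have exact order $2$. In the setting of Theorem~\ref{t:clt}(ii), the one-taper estimator is thus efficient exactly when $\gamma_n/n^{1/4}\to\infty$. On a planar grid, the number of neighbors of a point must grow faster than $\sqrt n$. The spherical taper has exact order $1$ and requires $\gamma_n/n^{1/2}\to\infty$, which on a planar grid leaves no sparsity at all.

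Giving up positive definiteness removes this obstacle. The truncation $t(x)=1_{\{\|x\|<1\}}$ has every order. By Lemma~\ref{l:count}, the bound on $K_\theta$ in Condition~\ref{c:eig} then follows from that on $\Sigma_\theta$, with $\delta/2$ in place of $\delta$. Hence $\gamma_n=n^\epsilon$ gives an efficient estimator for any $\epsilon>0$.

Without a nugget, the univariate Mat\'ern model of smoothness $\nu$ satisfies (b) of Theorem~\ref{t:spec} with $m_1=\nu+d/2$, provided that $\varphi(\omega)=O(\|\omega\|^{-2\nu-d})$. This is essentially the taper condition of \citet{FGN}.

\medskip\noindent{\bf Remark:} \citet{CZW} state a centered normal limit for a taper of order $1$ and $\gamma_n$ of order $n^{1/2}$. This is the boundary case of Theorem~\ref{t:clt}, in which a positive definite taper leaves an asymptotic bias. Their taper $(1-\|x\|)_+$ is not positive definite in the plane, so part (ii) does not formally apply to it.

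\subsection{Long memory}

Consider the Cauchy covariance $\sigma^2(1+\|x\|^2/\rho^2)^{-\beta/2}$ plus a positive nugget. In the plane, the theorem of \citet{FBD} requires $\beta>2$. Theorem~\ref{t:main} requires $\beta>1$, and $\mu=\beta(\beta-1)$ for $1<\beta\le2$. Theorem~\ref{t:spec}(a) covers every $\beta>0$, known or not, at arbitrary locations. To see this, write
\[
(1+\|x\|^2/\rho^2)^{-\beta/2}=\frac{\rho^\beta}{\Gamma(\beta/2)}\int_0^\infty u^{\beta/2-1}e^{-\rho^2u}e^{-u\|x\|^2}\,du .
\]
The spectral density is a mixture of Gaussian densities. The mixing weights have an integrable envelope on compact sets of positive parameters, which gives Condition~\ref{c:spec}.

\section{Discussion and outlook}\label{sec:out}

The validity of one-taper likelihood estimation depends on square summability of the covariances, or on a spectral density, and not on summability. For rapidly decaying covariances, its efficiency is governed by the behavior of the taper at the origin, and positive definiteness caps the rate at $\gamma^{-2}$.

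Several points are not settled here. The upper and lower bounds differ by one logarithm when $\kappa=\mu$ and $\beta\le d$. Tapers of order above $2$ are exploited only for $\beta>d$. The necessity in Theorem~\ref{t:clt} is proved only for $\kappa<\mu$, and Theorem~\ref{t:spec} has no rate. We have also not considered prediction, for which the result of \citet{FBD} assumes $\beta>d$.

\section*{Appendix}

Let $M^{\le R}$ be obtained from $M$ by setting to zero the entries with $|h_{ij}|>R$, and let $M^{>R}=M-M^{\le R}$. We call $M$ \emph{$R$-banded} if $M=M^{\le R}$, and \emph{decaying} if $|M_{ij}|\le C(1+|h_{ij}|)^{-\beta}$. Sums over $S$ or $\ell$ run over $1,2,4,\dots$. Put $E_\theta=\Sigma_\theta-K_\theta$ and
\[
V(R)=\sum_{\ell\le R}\ell^{d-\beta},\qquad \Lambda_n=\sum_{j=1}^nj^{-\beta/d},\qquad
\eta_n^2=\frac1N\sum_{i,j}\frac{(1-T_{ij})^2}{(1+|h_{ij}|)^{2\beta}} .
\]
Thus $\nt{M-M\circ T}\le C\eta_n$ for decaying $M$. For $\beta>d/2$ we have $\Lambda_n=O(n^{1/2-\epsilon})$ for some $\epsilon>0$.

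\subsection*{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We drop the index $\theta$. Since $\Sigma^{-1}-K^{-1}=-K^{-1}E\Sigma^{-1}$,
\[
\E(L-\bar L)=\frac1N\log\frac{\det\Sigma}{\det K}-\tau(\Sigma^{-1}\Sigma_0K^{-1}E).
\]
By concavity of $\log\det$, the first term lies between $\tau(\Sigma^{-1}E)$ and $\tau(K^{-1}E)$. Writing $P^{-1}=P^{-1}PP^{-1}$, we see that all three traces have the form $\tau(P^{-1}BQ^{-1}E)$, with $P,Q\in\{\Sigma,K\}$ and $B$ decaying. They are at most $C\eta_n$ in absolute value by Lemma~\ref{l:count}. In case (ii) they are at most $Cr(\gamma)$ by Lemma~\ref{l:trace}.

Next apply Lemma~\ref{l:quad} to $Y_\theta=\Sigma_\theta^{-1}-K_\theta^{-1}$. We have $\|Y_\theta-Y_{\theta'}\|\le Cn|\theta-\theta'|^\varrho$ and $\nt{Y_\theta\Sigma_0}\le C\eta_n\Lambda_n$. Hence
\[
\E\sup_\theta|L_\theta-\bar L_\theta-\E(L_\theta-\bar L_\theta)|\le Cn^{-1/2}\Lambda_n\eta_n\log n+C/n .
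\]
Since $\eta_n\to0$ by Lemma~\ref{l:eta}, (i) follows. For (ii), Lemma~\ref{l:eta} bounds the first term on the right by $Cr(\gamma)$ if $\beta<d$. If $\beta\ge d$, then $\Lambda_n\le C\log n$, so this term is at most $C(\eta_n^2+n^{-1}\log^4n)$, and $\eta_n^2\le Cr(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:low}]
It suffices to treat $p=1$, as one can take independent copies. We define covariances on $\IZ^d$ and extend them to $\IR^d$ by $x\mapsto\sum_hc(h)\Pi(x-h)$, where $\Pi(x)=\prod_k(1-|x_k|)_+$. This preserves positive definiteness and the bounds of Condition~\ref{c:dec}.

\emph{The model.} Let $\varepsilon>0$ be small and let $1_0$ be the indicator of the origin. The true covariance is
\[
c_0(h)=1_0(h)+\varepsilon\sum_\ell\ell^{-\beta}\Pi(h/\ell).
\]
Each summand is positive definite, so $\Sigma_0\succeq I$. Also $0\le c_0(h)\le C(1+|h|)^{-\beta}$.

For dyadic $S$, let $R$ be the largest power of two not exceeding $S^{\min(1,2s/d)}$. The Rudin--Shapiro construction \citep{Rud} gives signs $\sigma_0,\dots,\sigma_{S/R-1}$ with $|\sum_j\sigma_je^{\ii j\omega}|\le(2S/R)^{1/2}$ for all real $\omega$. Let $g_S$ be the even function given by
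\[
g_S(h)=\varepsilon S^{-\beta}\prod_{k=1}^d\sigma_{\lfloor(h_k-S)/R\rfloor},\qquad h\in[S,2S)^d,
\]
and equal to zero outside this cube and its reflection. Its Fourier series is bounded by $2\varepsilon S^{-\beta}(2SR)^{d/2}\le2^{1+d/2}\varepsilon$. Let $g_*=\varepsilon1_{\{\pm e_1\}}$, where $e_1$ is the first unit vector. Let $g_\infty(h)=\varepsilon|h|^{-\beta}1_{\{h\ne0\}}$ if $\beta>d$, and $g_\infty=0$ otherwise. For small $\varepsilon$, all these Fourier series are bounded by $1/2$.

The model is the polygonal path through
\[
2c_0,\quad c_0,\quad 1_0\pm g_*,\quad 1_0\pm g_\infty,\quad 1_0\pm g_1,\quad 1_0\pm g_2,\quad 1_0\pm g_4,\ \dots,
\]
completed by its limit $1_0$. It has finite length in the supremum norm, and we parametrize it by arc length. Then Condition~\ref{c:dec} holds and $\Sigma_\theta\succeq I/2$. Also $K_\theta\succeq I/2$, by Schur's theorem for a positive definite taper, and by diagonal dominance if $\beta>d$ and $\varepsilon$ is small.

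\emph{Pairing the signs.} Let $G$ be the matrix of one of the functions $g$, so that $\|G\|\le1/2$. Expanding in power series, the sum of $\E(L_\theta-\bar L_\theta)$ over the two parameters with $\Sigma_\theta=I\pm G$ equals
\begin{equation}\label{e:pair}
\sum_{j\ge1}\tau\Big((2\Sigma_0-I/j)\big(G^{2j}-(G\circ T)^{2j}\big)\Big).
\end{equation}
If $G\circ T=\lambda G$ with $|\lambda|\le1$, every term is nonnegative, and \eqref{e:pair} is at least $(1-\lambda^2)\tau(\Sigma_0G^2)$.

For $g=g_*$ we have $\lambda=t(e_1/\gamma)$ and $\tau(\Sigma_0G^2)\ge\varepsilon^2$. This gives the lower bound $c\gamma^{-\kappa}$.

For $g=g_\infty$ and $\beta>d$, both factors in each term of \eqref{e:pair} have nonnegative entries. So \eqref{e:pair} is at least
\[
\tau\big(G^2-(G\circ T)^2\big)\ge c\sum_{0<|h|\le c\gamma}|h|^{-2\beta}(|h|/\gamma)^\kappa .
\]
When $\kappa=\mu$, this is at least $c\gamma^{-\kappa}\log\gamma$ for large $\gamma$.

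Finally take $g=g_S$ with $\gamma\le S<2\gamma$, so that $\lambda=0$. As $m\ge8S$, a proportion at least $2^{-d}$ of the grid points $x_a$ have all of $x_a+(-2S,2S)^d$ in the grid. Note that $\ell^d\Pi((h-h')/\ell)$ counts the $y\in\IZ^d$ with $h,h'\in y+[0,\ell)^d$. For these points, therefore,
\[
(G\Sigma_0G)_{aa}\ge\varepsilon\sum_{\ell\le R}\ell^{-\beta-d}\sum_{y\in\IZ^d}\Big(\sum_{h\in y+[0,\ell)^d}g_S(h)\Big)^2 .
\]
For $\ell\le R$, the cube $[S,2S)^d$ is tiled by $(S/\ell)^d$ cubes of side $\ell$ on which $g_S$ is constant. Shift such a cube by an integer vector in $[0,\ell/(4d))^d$. The shifted cube keeps at least $3/4$ of its points in the original one, so the sum of $g_S$ over it is at least $\varepsilon S^{-\beta}\ell^d/2$ in absolute value. This yields at least $(S/(4d))^d$ values of $y$. The other diagonal entries of $G\Sigma_0G$ are nonnegative, and thus
\[
\tau(\Sigma_0G^2)\ge cS^{-2s}V(R)\ge c\,w(\gamma).
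\]
For $\beta<d$, the last step uses $V(R)\ge cS^{2s(d-\beta)/d}$. The three bounds together prove (ii).

If $\beta=d/2$, then $w=1$, so $\E(L_\theta-\bar L_\theta)\ge c$ for one of the two parameters. The variance of $L_\theta-\bar L_\theta$ is at most $CN^{-1}\nt{\Sigma_0}^2=O(n^{-1}\log n)$, by \eqref{e:count} below. This proves (i).
\end{proof}

\noindent{\bf Remark:} One can divide $g_S$ by $\log^2(2S)$ and traverse each segment smoothly, stopping at the vertices. The $\theta$-derivative of the covariance is then also $O(|x|^{-\beta})$, as required by \citet{FBD}, and the lower bounds lose at most a factor $\log^4\gamma$. So the exponents remain optimal in that smaller class.

\begin{proof}[Proof of Theorem~\ref{t:spec}]
For a matrix function $F$, let $\Gamma[F]$ have entries $\int e^{\ii\omega\cdot h_{ij}}F_{kl}(\omega)\,d\omega$. The map $\Gamma$ is linear and monotone. With $\varphi_\gamma(\omega)=\gamma^d\varphi(\gamma\omega)$,
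\[
\Sigma_\theta=\Upsilon_\theta\otimes I_n+\Gamma[F_\theta],\qquad K_\theta=\Upsilon_\theta\otimes I_n+\Gamma[F_\theta*\varphi_\gamma].
\]
Let $B$ and $\cW$ be as in Lemma~\ref{l:spec}, and let $\underline f(\omega)$ be the minimum over $\theta$ of the smallest eigenvalue of $F_\theta(\omega)$. It is positive almost everywhere. Fix $\epsilon\in(0,1/2)$ and $\lambda\ge1$. The constants below do not depend on them.

\emph{Exceptional frequencies.} Put
\[
g_\rho=\sup_{|\theta-\theta'|\le\rho}\|F_\theta-F_{\theta'}\|,\qquad g=g_\rho+\sup_\theta\|F_\theta*\varphi_\gamma-F_\theta\|.
\]
By dominated convergence, $\int g_\rho\to0$ as $\rho\to0$. Comparing each $\theta$ with a point of a finite $\rho$-net gives $\limsup_{\gamma\to\infty}\int g\le3\int g_\rho$. Define the symmetric sets
\[
\Omega_1=\{\omega\in\cW:g>\epsilon\underline f\},\qquad\Omega_2=\{\omega\in\cW:\bar f>\lambda\underline f\}.
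\]
For every $u>0$ we have $\int_{\Omega_1}\bar f\le\int_{\{\bar f>u\underline f\}}\bar f+(u/\epsilon)\int g$. We can therefore fix $\rho>0$ such that the following hold for all large $n$ and all $|\theta-\theta_*|\le\rho$:
\begin{itemize}
\item $\int_{\Omega_1}(\bar f+g)\le\epsilon^2$ and $\|\Upsilon_\theta-\Upsilon_{\theta_*}\|\le\epsilon^2\delta$;
\item outside $\Omega_1$, both $F_\theta$ and $F_\theta*\varphi_\gamma$ lie between $(1-\epsilon)F_{\theta_*}$ and $(1+\epsilon)F_{\theta_*}$.
\end{itemize}
On $\cW$ the second point holds by the definition of $\Omega_1$. Outside $\cW$ it follows from Lemma~\ref{l:spec}(iii) and the assumptions on $H_\theta$.

\emph{Brackets.} Fix $\theta_*$ in a finite $\rho$-net of $\Theta$, and put
\[
P_*=\Upsilon_{\theta_*}\otimes I_n+\Gamma[F_{\theta_*}1_{\Omega_1^c}],\qquad \Xi=\epsilon^2B+\Gamma[(\bar f+g)1_{\Omega_1}I].
\]
By Lemma~\ref{l:spec}(ii), $\tau(B^{-1}\Xi)\le C\epsilon^2$. Let $P$ be $\Sigma_\theta$ or $K_\theta$, with $|\theta-\theta_*|\le\rho$. Then
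\[
(1-\epsilon)P_*-\epsilon^2B\preceq P\preceq(1+\epsilon)P_*+\Xi .
\]
Averaging the lower bound with $P\succeq B$, with weights $1-\epsilon$ and $\epsilon$, gives $P_-\preceq P\preceq P_+$, where
\[
P_-=(1-\epsilon)^2P_*+\frac\epsilon2B,\qquad P_+=\frac{1+\epsilon}{(1-\epsilon)^2}P_-+\Xi .
\]
Moreover
\begin{equation}\label{e:br}
\frac1N\log\frac{\det P_+}{\det P_-}\le\tau(P_-^{-1}P_+)-1\le C\epsilon+\frac2\epsilon\tau(B^{-1}\Xi)\le C\epsilon .
\end{equation}

\emph{Splitting the data.} In law, $z=z'+z''$ with independent centered Gaussian summands, where $z''$ has covariance $\Gamma[F_{\theta_0}1_{\Omega_1\cup\Omega_2}]$. Outside $\Omega_2$ we have $F_{\theta_0}\preceq C\lambda F_{\theta_*}$. So the covariance $\Sigma'$ of $z'$ satisfies $\Sigma'\preceq C\lambda(P_*+B)$. Since $P_*,B\preceq\Sigma_{\theta_*}\preceq P_+$, we obtain
\[
\Sigma'\preceq C\lambda P_+,\qquad\Sigma'\preceq C\lambda\epsilon^{-1}P_-.
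\]
Let $Y=P_-^{-1}-P_+^{-1}$. The matrix $P^{-1}-P_+^{-1}$ is nonnegative and is dominated by both $Y$ and $B^{-1}$. Hence
\[
\sup_{|\theta-\theta_*|\le\rho}|L_\theta-\bar L_\theta|\le C\epsilon+\frac2N{z'}\T Yz'+\frac2N{z''}\T B^{-1}z'' .
\]
The second term has mean at most $C\lambda\tau(YP_+)\le C\lambda\epsilon$, by \eqref{e:br}, and variance at most $C(\lambda/\epsilon)^2/N$. The third does not depend on $\theta_*$, and has mean at most $C(\epsilon^2+\int_{\Omega_2}\bar f)$. As the net is finite and fixed,
\[
\limsup_{n\to\infty}\E\sup_\theta|L_\theta-\bar L_\theta|\le C\lambda\epsilon+C\int_{\{\bar f>\lambda\underline f\}}\bar f .
\]
Let $\epsilon\to0$ and then $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:clt}]
Dots denote derivatives in $\theta$ along a unit vector $v$. All the expressions that we estimate are linear or quadratic in $v$, so the estimates are uniform in $v$. Let $P=K_\theta$. For symmetric $U$ put
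\[
\cQ(U)=N^{-1}z\T P^{-1}UP^{-1}z-\tau(P^{-1}U).
\]
Then
\[
v\T\nabla\bar L_\theta=-\cQ(\dot P),\qquad v\T\nabla^2\bar L_\theta\,v=\tau\big((P^{-1}\dot P)^2\big)+2\cQ(\dot PP^{-1}\dot P)-\cQ(\ddot P).
\]

\emph{The Hessian.} Let $\rho_n\to0$, and take all suprema over $|\theta-\theta_0|\le\rho_n$. With $e_n=\eta_n+\rho_n\to0$, both $\nt{P-\Sigma_0}$ and $\nt{\dot P-\dot\Sigma_0}$ are at most $Ce_n$. Splitting $\dot\Sigma_0$ at distance $R$, Lemma~\ref{l:count} gives $\nt{P^{-1}\dot P-\Sigma_0^{-1}\dot\Sigma_0}\le CV(R)e_n+CR^{-s}$. Since $R$ is arbitrary,
\begin{equation}\label{e:info}
\sup\nt{P^{-1}\dot P-\Sigma_0^{-1}\dot\Sigma_0}\to0,\qquad\sup\big|\tau\big((P^{-1}\dot P)^2\big)-v\T J_nv\big|\to0 .
\end{equation}

The matrices $U$ below are sums of products of factors that have norm at most $Cn$ and are H\"older in $\theta$ with constant $Cn$. So Lemma~\ref{l:quad} applies to $P^{-1}UP^{-1}$. Write $\Sigma_0=P+(\Sigma_0-P)$, $u_2=\sup\nt U$ and $u_\infty=\sup\|U\|$. We get
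\begin{equation}\label{e:Q}
\E\sup|\cQ(U)|\le C\big\{u_2e_n+n^{-1/2}(u_2+u_\infty e_n)\log n+1/n\big\}.
\end{equation}
This tends to zero whenever $u_2=O(1)$ and $u_\infty=O(\Lambda_n)$. That is the case for $\dot P$, for $\ddot P$ and, with $R$ fixed, for
\[
U_R=\dot PP^{-1}\dot P-\dot P^{>R}P^{-1}\dot P^{>R}=\dot P^{\le R}P^{-1}\dot P+\dot P^{>R}P^{-1}\dot P^{\le R}.
\]
The subtracted matrix is nonnegative, so that
\[
\cQ(\dot P^{>R}P^{-1}\dot P^{>R})\ge-\tau\big((P^{-1}\dot P^{>R})^2\big)\ge-CR^{-2s}.
\]
As $R$ is arbitrary, we conclude that
\begin{equation}\label{e:hess}
\nabla^2\bar L_\theta\succeq J_n-o_p(1)I\quad\text{uniformly on }|\theta-\theta_0|\le\rho_n .
\end{equation}
If in addition $\Lambda_ne_n\to0$, then \eqref{e:Q} also tends to zero for $U=\dot PP^{-1}\dot P$, for which $u_2=O(\Lambda_n)$ and $u_\infty=O(\Lambda_n^2)$. In that case $\nabla^2\bar L_\theta=J_n+o_p(1)$ uniformly.

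\emph{The score.} Let $K=K_{\theta_0}$, $E=E_{\theta_0}$ and $b_n=\E\nabla\bar L_{\theta_0}$. Then $v\T b_n=-\tau(K^{-1}\dot KK^{-1}E)$, so $|b_n|\le Cr(\gamma)$ by Lemma~\ref{l:trace}. The standard deviation of $v\T(\nabla\bar L_{\theta_0}-\nabla L_{\theta_0})$ is at most
\[
(2/N)^{1/2}\nt{K^{-1}\dot K-\Sigma_0^{-1}\dot\Sigma_0+K^{-1}\dot KK^{-1}E}\le o(n^{-1/2})+Cn^{-1/2}\Lambda_n\eta_n,
\]
by \eqref{e:info}. Lemma~\ref{l:eta} now gives
\begin{equation}\label{e:score}
\nabla\bar L_{\theta_0}=\nabla L_{\theta_0}+b_n+o_p\big(n^{-1/2}+r(\gamma)\big).
\end{equation}
Further, $-v\T\nabla L_{\theta_0}=N^{-1}\sum_j\lambda_j(\zeta_j^2-1)$, where the $\zeta_j$ are independent standard normal and the $\lambda_j$ are the eigenvalues of $\Sigma_0^{-1/2}\dot\Sigma_0\Sigma_0^{-1/2}$. We have $\sum\lambda_j^2=Nv\T J_nv\ge cN$ and $\max|\lambda_j|\le C\Lambda_n=o(\sqrt n)$, uniformly in $v$. Lyapunov's theorem and the Cram\'er--Wold device give
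\begin{equation}\label{e:lyap}
(N/2)^{1/2}J_n^{-1/2}\nabla L_{\theta_0}\to_d\mathcal N(0,I).
\end{equation}
Note also that $\|J_n\|\le C$.

\emph{Proof of (i).} By Corollary~\ref{cor} we can choose $\rho_n\to0$ such that, with probability tending to one, $|\htML-\theta_0|\le\rho_n$ and $\nabla\bar L$ vanishes at $\htML$. Then \eqref{e:hess} gives $|\htML-\theta_0|\le C|\nabla\bar L_{\theta_0}|$ with probability tending to one. The rate follows from \eqref{e:score} and \eqref{e:lyap}.

If $r(\gamma)=O(n^{-1/2})$, we may take $\rho_n=n^{-1/2}\log n$. Then $\Lambda_ne_n\to0$ by Lemma~\ref{l:eta}, and Taylor's formula yields
\begin{equation}\label{e:exp}
\htML-\theta_0=-J_n^{-1}(\nabla L_{\theta_0}+b_n)+o_p(n^{-1/2}).
\end{equation}
The same argument with all $T_{ij}=1$, for which $\eta_n=0$ and $b_n=0$, gives $\hML-\theta_0=-J_n^{-1}\nabla L_{\theta_0}+o_p(n^{-1/2})$. This proves (i).

\emph{Proof of (ii).} Here $r(\gamma)=\gamma^{-\kappa}$. By Lemma~\ref{l:bias}, $v_{\theta_0}\T b_n=-\tau(K^{-1}E)\ge c\gamma^{-\kappa}$. Let
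\[
\Psi(\theta)=1-N^{-1}z\T K_\theta^{-1}z ,
\]
which equals $v_\theta\T\nabla\bar L_\theta$ near $\theta_0$. With probability tending to one, $\Psi(\htML)=0$. By \eqref{e:Q}, $\dot\Psi=\cQ(\dot P)+\tau(P^{-1}\dot P)$ is uniformly at most $C+o_p(1)$ in absolute value. Hence $|\htML-\theta_0|\ge c|\Psi(\theta_0)|$ with probability tending to one, and \eqref{e:score} gives the stated lower bound.

Suppose that $\sqrt n\gamma_n^{-\kappa}$ does not tend to zero. If it tends to infinity along a subsequence, the left side of \eqref{e:clt} is not tight. Otherwise it is bounded, \eqref{e:exp} applies, and $(N/2)^{1/2}J_n^{-1/2}b_n$ has a nonzero limit along a subsequence. The limit law along that subsequence is not centered. In both cases \eqref{e:clt} fails. The converse is part (i).
\end{proof}

\subsection*{Technical results}

Lemmas~\ref{l:count}--\ref{l:bias} are stated under Conditions~\ref{c:dec}--\ref{c:eig} with $\beta>d/2$. The first uses the packing argument of \citet{B14} and \citet{FBD}.

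\begin{lem}\label{l:count}
If $M$ is decaying and $R\ge1$, then
\[
\nt M\le C,\qquad\|M\|\le C\Lambda_n,\qquad\nt{M^{>R}}\le CR^{-s},\qquad\|M^{\le R}\|\le CV(R).
\]
If $\beta>d$, then also $\|M^{>R}\|\le CR^{d-\beta}$.
\end{lem}

\begin{proof}
At most $(2R/\Delta+1)^d$ locations lie within distance $R$ of a given one. Ordering them by distance, we get for every $u\ge0$
\begin{equation}\label{e:count}
\max_i\sum_j(1+|h_{ij}|)^{-u}\le C\sum_{j=1}^nj^{-u/d}.
\end{equation}
Call \emph{shell} $S$ the set of pairs $(i,j)$ with $S/2<|h_{ij}|\le S$ if $S\ge2$, and with $|h_{ij}|\le1$ if $S=1$. On shell $S$, the absolute row and column sums of $M$ are at most $CS^{d-\beta}$, and the row sums of squares are at most $CS^{-2s}$. The spectral norm is at most the largest absolute row or column sum. The claims follow from \eqref{e:count} and by summing over shells.
\end{proof}

\begin{lem}\label{l:eta}
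We have $\eta_n\to0$. If the taper has order $\kappa$, then
\begin{equation}\label{e:eta}
\eta_n^2\le C\sum_SS^{-2s}\min(1,S/\gamma)^{2\kappa}\le C\sum_Sw(S)\min(1,S/\gamma)^\kappa\le Cr(\gamma).
\end{equation}
Moreover, for some $\epsilon>0$, the quantity $n^{-1/2}\Lambda_n\eta_n$ is at most $Cn^{-\epsilon}r(\gamma)$ if $\beta<d$, and at most $Cn^{-\epsilon}(r(\gamma)+n^{-1/2})$ if $\beta\ge d$.
\end{lem}

\begin{proof}
Shell $S$ contributes at most $CS^{-2s}\max_{k,l}\sup_{|x|\le S/\gamma}|1-t_{kl}(x)|^2$ to $\eta_n^2$. Dominated convergence gives $\eta_n\to0$, and $\mu\le2s$ gives \eqref{e:eta}. For $\beta\ge d$, use $\Lambda_n\le C\log n$ and $n^{-1/2}\eta_n\le n^{-1/4}(\eta_n^2+n^{-1/2})$.

For $\beta<d$ we have $s<\mu<2s<\beta$. With $\nu=\min(\kappa,\mu)$, we have $|1-T_{ij}|\le C\gamma^{-\nu}(1+|h_{ij}|)^\mu$. So \eqref{e:count} gives $\eta_n\le C\gamma^{-\nu}n^{(\mu-s)/d}$. Since $n^{-1/2}\Lambda_n\le Cn^{-s/d}$, the claim holds with $\epsilon=(2s-\mu)/d$.
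\end{proof}

\begin{lem}\label{l:quad}
Let $Y_\theta$ be symmetric matrices, indexed by a subset of $\Theta$, with $\|Y_\theta-Y_{\theta'}\|\le Cn^C|\theta-\theta'|^\varrho$. Then
\[
\E\sup_\theta\big|N^{-1}z\T Y_\theta z-\tau(Y_\theta\Sigma_0)\big|\le Cn^{-1/2}\log n\,\sup_\theta\nt{Y_\theta\Sigma_0}+C/n .
\]
\end{lem}

\begin{proof}
Let $u=N^{-1/2}\sup_\theta\nt{Y_\theta\Sigma_0}$. For fixed $\theta$, the centered form is $X=\sum\lambda_j(\zeta_j^2-1)$, with independent standard normal $\zeta_j$ and $\sum\lambda_j^2=N^{-1}\tau((Y_\theta\Sigma_0)^2)\le u^2$. Since $\E e^{\lambda(\zeta_j^2-1)}\le e^{2\lambda^2}$ for $|\lambda|\le1/4$, we have $\E e^{|X|/(4u)}\le2e^{1/8}$. By Jensen's inequality, the expected maximum of $|X|$ over polynomially many parameters is at most $Cu\log n$. A net of polynomial size approximates every $Y_\theta$ within $1/n$ in spectral norm. Finally, $N^{-1}\E\|z\|^2=\tau(\Sigma_0)\le C$.
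\end{proof}

The next lemma is the matrix analogue of Maz'ya's inequality. Its point is that $\|P\|$ does not appear.

\begin{lem}\label{l:maz}
Let $X$ be a real diagonal matrix and $\partial M=\ii(XM-MX)$. If $P\succeq\delta I$, then
\[
\nt{\partial^2(P^{-1})}\le3\delta^{-2}\nt{\partial^2P}.
\]
\end{lem}

\begin{proof}
The map $\partial$ obeys the Leibniz rule, preserves Hermitian matrices and satisfies $\tau(\partial M)=0$. Let $U=P^{-1}\partial P$ and $W=P^{-1/2}(\partial P)P^{-1/2}$. Then $W$ is Hermitian, $U=P^{-1/2}WP^{1/2}$ and $\partial U=-U^2+P^{-1}\partial^2P$. From $0=\tau(\partial(U^3))=3\tau(U^2\partial U)$ we get
\[
\nt{W^2}^2=\tau(U^4)=\tau(U^2P^{-1}\partial^2P)=\tau\big(W^2P^{-1/2}(\partial^2P)P^{-1/2}\big)\le\delta^{-1}\nt{W^2}\nt{\partial^2P}.
\]
Thus $\nt{W^2}\le\delta^{-1}\nt{\partial^2P}$. It remains to use $\partial^2(P^{-1})=2P^{-1/2}W^2P^{-1/2}-P^{-1}(\partial^2P)P^{-1}$.
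\end{proof}

\begin{lem}\label{l:band}
Let $P\succeq\delta I$ be decaying. Suppose that $0<u\le s$, and that $u<2$ or $\beta>d$. For every real $S\ge1$ there is an $S$-banded matrix $H$ with $\|H\|\le C$ and $\nt{P^{-1}-H}\le CS^{-u}$.
\end{lem}

\begin{proof}
Suppose first that $u<2$. Fix a smooth, even, positive definite function $\psi$ supported in $\{|x|\le1\}$, with $\psi(0)=1$. Then $|1-\psi(x)|\le C\min(1,|x|^2)$. Let $\Psi=(\psi(h_{ij}/S))$. The map $M\mapsto M\circ\Psi$ is monotone and fixes $I$. So $\tilde P=P\circ\Psi\succeq\delta I$, and $H=\tilde P^{-1}\circ\Psi$ is $S$-banded with $\|H\|\le1/\delta$.

Let $\partial_k$ be the map of Lemma~\ref{l:maz} for the diagonal matrix of $k$th coordinates of the locations. Then $(\partial_k^2M)_{ij}=-(h_{ij})_k^2M_{ij}$. Summing over shells,
\[
\nt{P-\tilde P}^2+S^{-4}\sum_{k=1}^d\nt{\partial_k^2\tilde P}^2\le C\sum_\ell\ell^{-2u}\min(1,\ell/S)^4\le CS^{-2u}.
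\]
Therefore, by Lemma~\ref{l:maz},
\[
\nt{P^{-1}-H}\le\delta^{-2}\nt{P-\tilde P}+CS^{-2}\sum_k\nt{\partial_k^2(\tilde P^{-1})}\le CS^{-u}.
\]

Now let $\beta>d$. By Lemma~\ref{l:count} there are constants $\lambda$, $S_0\ge1$ and $\rho<1$ such that $G=I-P/\lambda$ satisfies $\|G\|\le\rho$ and $\|G^{\le R}\|\le\rho$ for all $R\ge S_0$. We have $\lambda P^{-1}=\sum_{j\ge0}G^j$. Define
\[
\lambda H=I+\sum_{1\le j\le S/S_0}(G^{\le S/j})^j .
\]
This matrix is $S$-banded and bounded. Telescoping each power gives
\[
\lambda\nt{P^{-1}-H}\le C\sum_{j\ge1}j\rho^{j-1}(S/j)^{-s}+\sum_{j>S/S_0}\rho^j\le CS^{-s}.\qedhere
\]
\end{proof}

\begin{lem}\label{l:trace}
Let the taper be as in Theorem~\ref{t:main}(ii). If $P$, $Q$, $B$ are decaying and $P,Q\succeq\delta I$, then $|\tau(P^{-1}BQ^{-1}E_\theta)|\le Cr(\gamma)$.
\end{lem}

\begin{proof}
Let $M=P^{-1}BQ^{-1}$, so that $\nt M\le C$. The part of $E_\theta$ on shell $S$ has $\nt\cdot$-norm at most $CS^{-s}\min(1,S/\gamma)^\kappa$. Applying the Cauchy--Schwarz inequality on each shell,
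\begin{equation}\label{e:shell}
|\tau(ME_\theta)|\le C\gamma^{-\kappa}+C\sum_{S\ge8}\min(1,S/\gamma)^\kappa\,S^{-s}\nt{M^{>S/2}}.
\end{equation}
Let $1\le R\le S$, and let $H_P$, $H_Q$ be the $S$-banded matrices of Lemma~\ref{l:band}. The product $H_PB^{\le R}H_Q$ is $3S$-banded. Hence
\[
\nt{M^{>3S}}\le\nt{M-H_PB^{\le R}H_Q}\le C\big(R^{-s}+V(R)S^{-u}\big).
\]

If $\beta>d$ or $s<2$, take $u=s$ and $R=S^{\min(1,2s/d)}$. The right side is then at most $CS^{-s}$ for $\beta>d$, at most $CS^{-s}\log(2S)$ for $\beta=d$, and at most $CS^{-2s^2/d}$ for $\beta<d$. Since $s+2s^2/d=2s\beta/d$, in each case $S^{-s}\nt{M^{>3S}}\le Cw(S)$. We conclude by using this at $S/6$ in \eqref{e:shell}, together with \eqref{e:eta}.

In the remaining case, $\beta\le d$ and $s\ge2$, so that $\kappa\le2<\mu$. Take $u=1$ and $R=S^{2/d}$. Then $\nt{M^{>3S}}\le CR^{-s}\log(2R)$, and $S^{-s}\nt{M^{>3S}}\le CS^{-2-\epsilon}$ for some $\epsilon>0$. So \eqref{e:shell} is at most $C\gamma^{-\kappa}=Cr(\gamma)$.
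\end{proof}

\begin{lem}\label{l:bias}
Let the taper be positive definite of exact order $\kappa<\mu$, and assume \eqref{e:corr}. Then, with $K=K_{\theta_0}$ and $E=E_{\theta_0}$, we have $-\tau(K^{-1}E)\ge c\gamma^{-\kappa}$ for large $n$.
\end{lem}

\begin{proof}
By Bochner's theorem, $t(x)=\E e^{\ii\xi\cdot x}$ for a symmetric random vector $\xi$. Let $\Sigma_\xi$ have entries $(\Sigma_0)_{ij}e^{\ii\xi\cdot h_{ij}/\gamma}$. It is conjugate to $\Sigma_0$ by a diagonal unitary matrix, and $\E\Sigma_\xi=K$. Put
\[
\mathcal J=\nt{\Sigma_0^{-1/2}(\Sigma_\xi-\Sigma_0)\Sigma_\xi^{-1/2}}^2=\tau(\Sigma_0^{-1}\Sigma_\xi)+\tau(\Sigma_0^{-1}\Sigma_{-\xi})-2 .
\]
Then $\E\mathcal J=-2\tau(\Sigma_0^{-1}E)$. By \eqref{e:corr} and Lemma~\ref{l:count}, we can fix $R$ such that $G=(\Sigma_\xi-\Sigma_0)^{\le R}$ satisfies, for large $n$,
\[
\E\nt G^2=\frac2N\sum_{|h_{ij}|\le R}(\Sigma_0)_{ij}^2(1-T_{ij})\ge c\gamma^{-\kappa}.
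\]
On the other hand,
\[
\nt G^2=\tau\big((\Sigma_\xi-\Sigma_0)G\big)\le\mathcal J^{1/2}\,\tau(\Sigma_\xi G\Sigma_0G)^{1/2}\le\mathcal J^{1/2}\|G\|\,\nt{\Sigma_0}.
\]
We have $\|G\|\le C\min(1,|\xi|/\gamma)$. Also $\min(1,|y|^2)\le C\int_{|x|\le1}(1-\cos(y\cdot x))\,dx$ for all $y$. Therefore
\[
\E\|G\|^2\le C\int_{|x|\le1}(1-t(x/\gamma))\,dx\le C\gamma^{-\kappa}.
\]
The Cauchy--Schwarz inequality now gives $\E\mathcal J\ge c\gamma^{-\kappa}$. Finally, $|\tau(K^{-1}E)-\tau(\Sigma_0^{-1}E)|\le C\eta_n^2$. This is $o(\gamma^{-\kappa})$ by the first bound in \eqref{e:eta}, because $\min(2\kappa,2s)>\kappa$.
\end{proof}

\begin{lem}\label{l:spec}
Consider the setting and notation of Theorem~\ref{t:spec} and its proof. In case (a), let $B=\delta I$ and $\cW=\IR^d$. In case (b), let $B=c\,\Gamma[D^{-2}]$ with $c$ small, and $\cW=\{\|\omega\|\le2\}$. Then:
\begin{itemize}
\item[(i)] $B$ is positive definite, $B\preceq\Sigma_\theta$ and $B\preceq K_\theta$;
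\item[(ii)] $\tau(B^{-1}\Gamma[gI])\le C\int g$ for every integrable $g\ge0$ supported in $\cW$;
\item[(iii)] in case (b), $D(F_\theta*\varphi_\gamma-F_\theta)D\to0$ as $\gamma\to\infty$, uniformly in $\theta$ and $\omega\notin\cW$.
\end{itemize}
\end{lem}

\begin{proof}
In case (a), (i) is Schur's theorem and (ii) follows from $\tau(\Gamma[gI])=\int g$. Consider case (b).

(i) The matrix $B$ is positive definite because the locations are distinct. We have $F_\theta\succeq\delta D^{-2}$. For $\gamma\ge1$, the density $\varphi_\gamma$ has mass at least $1/2$ in a fixed ball, so $D^{-2}*\varphi_\gamma\succeq cD^{-2}$.

(ii) Let $e_\omega=(e^{\ii\omega\cdot x_a})_{a\le n}$. The matrices $B$ and $\Gamma[gI]$ are block diagonal, with blocks $B_k=c\int e_\xi e_\xi^*(1+\|\xi\|)^{-2m_k}d\xi$ and $\int e_\omega e_\omega^*g(\omega)\,d\omega$. So it suffices to show that $e_\omega^*B_k^{-1}e_\omega\le Cn$ for $\omega\in\cW$.

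Take a smooth partition of unity formed by the integer translates of a compactly supported function. Let $\chi$ be the sum of the translates whose support contains a location. Write $e^{\ii\omega\cdot x}\chi(x)=\int e^{\ii\xi\cdot x}a(\xi)\,d\xi$. This function has bounded derivatives of each order, and its support has volume at most $Cn$. Hence $\int|a(\xi)|^2(1+\|\xi\|)^{2m_k}d\xi\le Cn$. Since $\chi(x_a)=1$ at every location, $e_\omega=\int e_\xi\,a(\xi)\,d\xi$. The Cauchy--Schwarz inequality gives $|v^*e_\omega|^2\le Cn\,v^*B_kv$ for all $v$. Take $v=B_k^{-1}e_\omega$.

(iii) Let $\|\omega\|>2$. We must integrate $D(\omega)F_\theta(\omega-u)D(\omega)-H_\theta(\omega)$ against $\varphi_\gamma(u)$. For $\|u\|\le\|\omega\|/2$, the integrand equals $AH_\theta(\omega-u)A-H_\theta(\omega)$, where $A=D(\omega)D(\omega-u)^{-1}$. It is bounded and tends to zero as $u\to0$, uniformly in $\theta$ and $\omega$. So this part of the integral tends to zero uniformly. For $\|u\|>\|\omega\|/2$ we have $\varphi_\gamma(u)\le C\gamma^{d-2\bar m}\|\omega\|^{-2\bar m}$, where $\bar m=\max m_k>d/2$. This part is thus at most $C\gamma^{d-2\bar m}\int\bar f+C\int_{\|u\|>1}\varphi_\gamma$, which tends to zero.
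\end{proof}

\end{document}
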